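\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Normal forms at every point for smooth pseudo-Riemannian 2-dimensional metrics with an integral quadratic in momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, near every point, the $C^\infty$ metrics of signature $(+,-)$ that have a nontrivial integral quadratic in momenta (Theorem \ref{main}). Normal forms were previously known at generic points and, for real-analytic metrics, at singular points. We allow degenerations of infinite order, and the parameters of our normal forms are complete invariants. We also\\
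$\bullet$ determine exactly which degenerations occur (Theorem \ref{real});\\
$\bullet$ describe all smooth geodesically equivalent pairs in this signature (Theorem \ref{geod});\\
$\bullet$ show that singular sets can have positive measure, while near a nondegenerate singular point the metric is automatically analytic (Corollaries \ref{wild} and \ref{rigid});\\
$\bullet$ find all potentials compatible with the integral (Theorem \ref{potential}).
\end{abstract}

\section{Introduction}

Let $g$ be a metric of signature $(+,-)$ on a connected surface $M^2$, and let $H=\frac12g^{ij}p_ip_j$. A {\bf quadratic integral} of $g$ is a function $F=F^{ij}p_ip_j$ on $T^*M^2$ that Poisson commutes with $H$. It is {\bf nontrivial} unless it is a constant multiple of $H$. Metrics, integrals and coordinates are of class $C^\infty$ throughout. A point is {\bf generic} if the Jordan type of the tensor $G^i_j=F^{ik}g_{kj}$ is constant near it, and {\bf singular} otherwise.

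Bolsinov, Matveev and Pucacco \cite[Theorem 1]{BMP} found the normal forms of $(g,F)$ at generic points: the Liouville, Complex-Liouville and Jordan-block forms. Akpan and Bolsinov \cite{AB} recently found the normal forms at singular points for real-analytic $g$ and $F$. Theorem \ref{main} below assumes neither genericity nor analyticity. Its statement uses two definitions.

Given a smooth real germ $c(y)$ at $0\in\bbR$, put $\rho=(c^2+c'^4)^{1/4}$ and
$$
\Omega_\eps=\{y+i\eta\in\bbC:\ |y|<\eps,\ |\eta|<\eps\rho(y)\},\qquad
\Omega^-_\eps=\{y+i\eta\in\Omega_\eps:\ c(y)<\eps\rho(y)^2\}.
$$
A smooth real germ $\psi(y)$ is {\bf $c$-tame} if, for some $\eps>0$, there is a bounded holomorphic function on $\Omega^-_\eps$ that equals $\psi$ at the real points of $\Omega_\eps^-$. It is {\bf strongly $c$-tame} if the same holds for $\Omega_\eps$; equivalently, if it is both $c$-tame and $(-c)$-tame. If $c\ge0$, then $\Omega^-_\eps$ is empty for small $\eps$ and every germ is $c$-tame. If $c(0)<0$, or if $0$ is a simple zero of $c$, then $c$-tame means analytic. For $c=-y^2$ the set $\Omega_\eps^-$ consists of two sectors, and for $c=-y^4$ of two cusps.

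Next, for small real $s$ and $y$, let $z_\pm(\tau)$ be the solutions of
\begin{equation}\label{newton}
\ddot z=\tfrac s2\,c'(z),\qquad z(0)=y,\qquad \dot z(0)=\pm\sqrt{s\,c(y)},
\end{equation}
and set
$$
\cC\psi(s,y)=\tfrac12\bigl(\psi(z_+(1))+\psi(z_-(1))\bigr),\qquad
\cS\psi(s,y)=\int_0^1\cC\psi(\tau^2s,y)\,d\tau .
$$
When $s\,c(y)<0$ the trajectories are complex conjugate, and $c,\psi$ stand for their holomorphic extensions. Proposition \ref{cauchy} shows that $\cC\psi$ is well defined and smooth for $s\ge0$ if $c$ and $\psi$ are $c$-tame, and for both signs of $s$ if they are strongly $c$-tame. We write $\iota$ for the germ $\iota(y)=y$.

\begin{Th}\label{main}
{\rm(a)} Let $F$ be a nontrivial quadratic integral of a metric $g$ of signature $(+,-)$. Every point of $M^2$ is the origin of a coordinate system $(x,y)$ in which $g$ and $F$ are given by exactly one column of the following table.
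\begin{center}\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|}\hline
 & \textrm{Case A} & \textrm{Case B} & \textrm{Case C}\\ \hline\hline
$g$ & $\phi_y\,dxdy$ & $\phi_y\,dxdy$ & $f_\pm(xy)\,dxdy$ \ for $\pm x\ge0$\\ \hline
$F$ & $\pm\bigl(p_x^2-2\frac{\phi_x}{\phi_y}p_xp_y+c(y)p_y^2\bigr)$ &
$4xp_x^2-4\frac{\phi+2x\phi_x}{\phi_y}p_xp_y+c(y)p_y^2+\beta H$ & $\alpha(xp_x-yp_y)^2+\beta H$\\ \hline
$\phi$ & $\cC\iota(x^2,y)+x\,\cS Y(x^2,y)$ & $\cS\iota(x,y)$ & \\ \hline
\textrm{data} & a sign; & $\beta\in\bbR$; & $\alpha\ne0$, $\beta\in\bbR$; \ $f_\pm(0)=1$,\\
 & $c$ and $Y$ are $c$-tame & $c$ is strongly $c$-tame, $c(0)=0$ & $f_+-f_-$ is flat at $0$\\ \hline
\end{tabular}
\end{center}
{\rm(b)} Conversely, any smooth germs and constants as in the last row define a smooth metric and a nontrivial quadratic integral near the origin.

\noindent{\rm(c)} Once one of the two null directions is chosen as that of $\partial_x$, the coordinates are unique up to $(x,y)\mapsto(-x,-y)$ in case A, unique in case B, and unique up to $(x,y)\mapsto(\lambda x,y/\lambda)$ in case C. The choice is forced in case A if $c(0)=0$, and in case B if $c'(0)=0$.
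\end{Th}

By (c), a germ $(g,F)$ has at most four sets of data, and these determine it up to diffeomorphism. The case can be read off from $G$: its trace-free part vanishes at the origin to order exactly $0$, $1$ or $2$ in cases A, B, C respectively. Case A contains the three forms of \cite{BMP}. For $c(0)>0$ and $c(0)<0$ it gives the Liouville and Complex-Liouville metrics in other coordinates. For $c\equiv0$ it gives $\phi=y+xY(y)$, which is the Jordan-block form.

Tameness is a real restriction; for instance, $c=y+e^{-1/y^2}$ is not $c$-tame. One may therefore ask whether it forbids some ways for the eigenvalues of $G$ to collide. Our second result says that it does not. Recall that for $g=f\,dxdy$ the coefficient of $p_x^2$ in $F$ depends only on $x$, and that of $p_y^2$ only on $y$.

\begin{Th}\label{real}
{\rm(a)} For every smooth germ $c$ there is a local diffeomorphism $\psi$ of $(\bbR,0)$ such that the germ $\hat c$ defined by $\hat c\circ\psi=\psi'^2c$ is strongly $\hat c$-tame.

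\noindent{\rm(b)} Let $a(x)$ and $c(y)$ be smooth germs at $0$. There is a germ of a metric $f\,dxdy$ with a nontrivial integral $a\,p_x^2+b(x,y)\,p_xp_y+c\,p_y^2$ if and only if either one of $a(0),a'(0),c(0),c'(0)$ is nonzero, or all four vanish and $a''(0)=c''(0)\ne0$.
\end{Th}

\begin{Rem}\label{ex}
An analytic pair $(g,F)$ has analytic data, because the coordinate changes in the proof are then analytic. Many tame data are not analytic. The germs
$$
c=e^{-1/y^2}\sin\frac1y\qquad\text{and}\qquad c=y^2\int_0^\infty\frac{e^{-\tau}\,d\tau}{1+\tau y^2}
$$
are both strongly $c$-tame. The first changes sign infinitely often. The second has a double zero and the divergent Taylor series $\sum(-1)^nn!\,y^{2n+2}$. So the analytic list is incomplete in the smooth category even for degenerations of finite order.
\end{Rem}

\begin{Rem}
The closest earlier work is \cite{AB}. It contains the analytic version of our division into three cases, including the condition $a''(0)=c''(0)$. It also represents solutions by the flow of $\sqrt c\,\partial_y$, with Cauchy data on $x=0$; our operator $\cC$ is a variant of that representation. The arguments there use finite orders of vanishing and the Cauchy--Kovalevskaya theorem. In the smooth category one has to solve an equation of mixed type whose coefficient vanishes on an arbitrary closed set. The new points here are the exact solvability criterion (Proposition \ref{cauchy}) and Theorem \ref{real}. The scale $\rho$ is borrowed from decompositions of Fefferman--Phong type \cite{FP}.

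The use of null coordinates is taken from \cite{BMP}, where it is traced to Darboux. Singular points of Riemannian metrics were described in \cite{Kol,BMF}, and closed surfaces of signature $(+,-)$ were treated in \cite{Mat}. For analytic results in higher dimensions, at points where the relevant operator is $\mathrm{gl}$-regular, see \cite{BKM}.
\end{Rem}

\section{Applications}

In this section we write $g=f\,dxdy$ and $F=ap_x^2+\frac wf\,p_xp_y+cp_y^2$, and in case A we take the sign $+$. The discriminant of the characteristic polynomial of $G$ is $f^2ac$.

\subsection{Applications in geometry: geodesically equivalent metrics}

Two metrics are {\bf geodesically equivalent} if they have the same unparametrized geodesics. Beltrami's problem asks for a local description of such pairs. The next theorem solves it for smooth metrics on surfaces when one of the metrics is indefinite.

\begin{Th}\label{geod}
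Let $g$ have signature $(+,-)$, and let $\bar g$ be geodesically equivalent to $g$ and not a constant multiple of it. Near every point there are coordinates in which
$$
g=f\,dxdy,\qquad \bar g=\pm\frac{f\,(cf\,dx^2+w\,dxdy+af\,dy^2)}{(w^2-4acf^2)^2},
$$
where $f,a,w,c$ come from the table of Theorem \ref{main} and $w^2\ne4acf^2$. Conversely, every such pair is geodesically equivalent.
\end{Th}

\begin{proof}
Every metric $\bar g$ can be written in matrix notation as $(\det g\det F)^{-2}gFg$ with a unique nondegenerate $F$. It is geodesically equivalent to $g$ if and only if $F$ is an integral of $g$; see \cite{MT} and \cite[Corollary 1]{BMP}. Apply Theorem \ref{main} to $F/4$.
\end{proof}

\subsection{Applications in geometry: the singular set}

For analytic metrics of signature $(+,-)$, the singular set is locally a curve or two crossing curves \cite{AB,Ak}. For smooth metrics it can be much larger.

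\begin{Cor}\label{wild}
Let $O_+,O_-\subset\bbR$ be arbitrary disjoint open sets. Near the origin of $\bbR^2$ there is a pair $(g,F)$ for which $G$ has distinct real eigenvalues when $y\in O_+$, has nonreal eigenvalues when $y\in O_-$, and is a Jordan block elsewhere.
\end{Cor}

\begin{proof}
Choose a smooth $c$ with $\{\pm c>0\}=O_\pm$, and apply Theorem \ref{real}(b) with $a=1$.
\end{proof}

Taking for $O_+$ the complement of a suitable Cantor set, we get a singular set of positive measure. Thus the open dense set on which the forms of \cite{BMP} hold need not have full measure. At the simplest singular points, on the other hand, smoothness gives no extra freedom.

\begin{Cor}\label{rigid}
Suppose the discriminant of $G$ vanishes at a point and has there either a nonzero differential or a nondegenerate critical point. Then $g$ and $F$ are real-analytic in the coordinates of Theorem \ref{main} centred at this point.
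\end{Cor}

\begin{proof}
Since the discriminant is $f^2ac$, we are in case A or B and $0$ is a simple zero of $c$. So the data are analytic. The value $\cC\psi$ is then an analytic function of $s$, $y$ and $\dot z(0)$ that is even in $\dot z(0)$. Hence it is analytic in $(s,y)$.
\end{proof}

\subsection{Applications in mathematical physics: natural systems}

The following theorem extends \cite[Theorem 4]{BMP} to all points.

\begin{Th}\label{potential}
Let $(g,F)$ be as in Theorem \ref{main}. Smooth germs $U(x,y)$, $V(x,y)$ satisfy $\{H+U,F+V\}=0$ if and only if they have the following form.
\begin{itemize}
\item[A.] $U=\hat\phi_y/\phi_y$ and $V=\hat\phi_x-\phi_xU$, where $\hat\phi=\cC Y_0(x^2,y)+x\,\cS Y_1(x^2,y)$ with $c$-tame $Y_0,Y_1$.
\item[B.] $U=\hat\phi_y/\phi_y$ and $V=2\,\cC Y_0+(\beta-2\,\cC\iota)U$, where $\hat\phi=\cS Y_0$ with strongly $c$-tame $Y_0$.
\item[C.] $xU_x=yU_y$ and $V=\beta U+\mathrm{const}$.
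\end{itemize}
\end{Th}

\begin{proof}
The bracket vanishes if and only if $2V_y=2afU_x+wU_y$ and $2V_x=wU_x+2cfU_y$. These equations say that $(fU,\,wU-2V)$ solves the linear system \eqref{sys} below with the same $a$ and $c$. In Section \ref{cases} this system is solved in case C, and is reduced to the problem \eqref{P} in cases A and B. Since \eqref{P} is solvable for $\psi=\iota$, Proposition \ref{cauchy} gives all its solutions.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Null coordinates and the three cases}

Near any point choose coordinates centred there with $g=f\,dxdy$, $f\ne0$. Then $H=2p_xp_y/f$. Write $F=ap_x^2+\frac wf\,p_xp_y+cp_y^2$. As in \cite{BMP}, the equation $\{H,F\}=0$ says that $a=a(x)$, $c=c(y)$ and
\begin{equation}\label{sys}
w_y+a'f+2af_x=0,\qquad w_x+c'f+2cf_y=0 .
\end{equation}
Any two such coordinate systems differ by reparametrizations of $x$ and of $y$, and possibly by their interchange. A new coordinate $X(x)$ replaces $a$ by $aX'^2$. Adding $\beta H$ to $F$ adds $2\beta$ to $w$. The trace-free part of $G$ is $\frac f2\left(\begin{smallmatrix}0&a\\c&0\end{smallmatrix}\right)$.

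\begin{Lemma}\label{three}
If $F$ is nontrivial then, after interchanging $x$ and $y$ if necessary, one of the following holds:
\begin{itemize}
\item[\rm A.] $a(0)\ne0$;
\item[\rm B.] $a(0)=c(0)=0$ and $a'(0)\ne0$;
\item[\rm C.] $a(0)=c(0)=a'(0)=c'(0)=0$ and $a''(0)=c''(0)\ne0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Eliminating $w$ gives
\begin{equation}\label{comp}
(a'f+2af_x)_x=(c'f+2cf_y)_y .
\end{equation}
Suppose $a,a',c,c'$ vanish at $0$. Then \eqref{comp} at the origin gives $a''(0)=c''(0)$. If this number is zero, the right side of \eqref{comp} vanishes on the line $y=0$. Along this line $a'f+2af_x$ is then constant, hence zero. So $af^2$ is constant there, and $a\equiv0$ near $0$. In the same way $c\equiv0$.

It follows that the open set of points near which $G$ is scalar is also closed. If it is nonempty, it is all of $M^2$. Then $w$ is constant by \eqref{sys}, and $F$ is trivial.
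\end{proof}

\subsection{Holomorphic extensions}

We represent germs of one variable by compactly supported functions. We write $B(y,R)$ for a disc in $\bbC$ and $z=y+i\eta$. Constants in estimates never depend on $y$, and $O(\rho^\infty)$ means $O(\rho^N)$ for every $N$. We fix a smooth function $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. The following facts are standard.

\begin{itemize}
\item[(F1)] (Two-constants theorem.) If $h$ is holomorphic in $B(y,R)$ with $y$ real, $|h|\le M$ in the disc and $|h|\le m$ on its real diameter, then $|h|\le\sqrt{mM}$ in $B(y,R/3)$. Indeed, at these points the harmonic measure of the diameter in the half-disc exceeds $1/2$.
\item[(F2)] Let $k$ be holomorphic in $B(0,R)$ and real on $\bbR$, with $|k-k(0)|\le C\rho$ and $|k'(0)|\ge\delta\rho>0$. Then $k$ has a holomorphic inverse $B(k(0),\eps\rho)\to B(0,R/2)$, real on $\bbR$, where $\eps$ depends only on $R,C,\delta$.
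\item[(F3)] (Whitney \cite{Wh}.) A smooth even function of $\xi\in\bbR$, depending smoothly on parameters, is a smooth function of $\xi^2$ and the parameters.
\item[(F4)] Every real $\psi\in C_0^\infty(\bbR)$ has an {\bf almost analytic extension} $\tilde\psi\in C_0^\infty(\bbC)$. This means that $\tilde\psi|_\bbR=\psi$, $\tilde\psi(\bar z)=\overline{\tilde\psi(z)}$, and $\bar\partial\tilde\psi$ is flat along $\bbR$. See \cite{MS}.
\end{itemize}

\begin{Lemma}\label{scale}
{\rm(a)} The function $\rho$ is Lipschitz.

\noindent{\rm(b)} For every $\eps>0$ there is $\delta>0$ such that $B(y,\delta\rho(y))\subset\Omega^-_\eps$ for all real $y\in\Omega^-_{\eps/2}$. The same holds with $\Omega$ in place of $\Omega^-$.

\noindent{\rm(c)} For small $\delta$, if $\rho(y)>0$ and $|c(y)|\le\delta\rho(y)^2$, then $c$ has a simple zero $p$ with $|p-y|\le4\delta\rho(y)$.
\end{Lemma}

\begin{proof}
We have $|c|\le\rho^2$ and $|c'|\le\rho$. So $\rho'=(2cc'+4c'^3c'')/(4\rho^3)$ is bounded where $\rho>0$, which gives (a). For $|y_1-y|\le4\delta\rho(y)$ we get, with $\rho=\rho(y)$,
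$$
\rho(y_1)=(1+O(\delta))\rho,\qquad c(y_1)=c(y)+O(\delta\rho^2),\qquad c'(y_1)=c'(y)+O(\delta\rho).
$$
This gives (b). Under the hypothesis of (c) it gives $|c'(y_1)|\ge\rho/2$ on the whole interval, so $c$ changes sign there.
\end{proof}

\begin{Lemma}\label{ext}
A $c$-tame germ has an almost analytic extension that is holomorphic on some $\Omega^-_\eps$. A strongly $c$-tame germ has one that is holomorphic on some $\Omega_\eps$.
\end{Lemma}

\begin{proof}
Let $\psi^h$ be the bounded holomorphic extension to $\Omega^-_\eps$, and $\psi^a$ any almost analytic extension. Take $\delta$ from Lemma \ref{scale}(b) and a real $y\in\Omega^-_{\eps/2}$, and put $\rho=\rho(y)$. Let $Q$ be the Taylor polynomial of $\psi$ at $y$ of degree $2N$.

The function $\psi^h-Q$ is bounded on $B(y,\delta\rho)$ and is $O(\rho^{2N})$ on the real diameter. By (F1) and Cauchy's estimates, its derivatives of order $j\le N$ are $O(\rho^{N-j})$ on $B(y,\delta\rho/4)$. By Taylor's formula the same is true of $\psi^a-Q$. Hence all derivatives of $\psi^h-\psi^a$ are $O(\rho^\infty)$ on $\Omega^-_{\eps_1}$, where $\eps_1=\min(\eps/2,\delta/4)$.

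On the set $\{\rho(y)>0\}$ put
$$
\kappa=\chi\Bigl(\frac{|y|}{\eps_1}\Bigr)\,\chi\Bigl(\frac{|\eta|}{\eps_1\rho(y)}\Bigr)\,\chi\Bigl(\frac{c(y)}{\eps_1\rho(y)^2}\Bigr).
$$
Each derivative of $\kappa$ is bounded by a negative power of $\rho$. So all derivatives of $\kappa(\psi^h-\psi^a)$ are $O(\rho^\infty)$. Since $\rho$ is Lipschitz, this product extends by zero to a smooth function on $\bbC$. It is flat along $\bbR$, because $\psi^h$ and $\psi^a$ have the same Taylor series at real points. Thus $\psi^a+\kappa(\psi^h-\psi^a)$ is an almost analytic extension, and it equals $\psi^h$ on $\Omega^-_{\eps_1/2}$. In the strongly tame case, omit the last factor of $\kappa$.
\end{proof}

\subsection{The Cauchy problem}

Let $D=c\,\partial_y^2+\frac12c'\,\partial_y$. We study smooth germs $u(t,y)$ at the origin such that
\begin{equation}\label{P}
u_{tt}=Du,\qquad u(0,y)=\psi(y),\qquad u_t(0,y)=0 .
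\end{equation}

\begin{Prop}\label{cauchy}
Let $c$ be an arbitrary smooth germ.
\begin{itemize}
\item[\rm(i)] If $c$ and $\psi$ are $c$-tame, then $\cC\psi$ is well defined and smooth near the origin of the half-plane $s\ge0$, and $\cC\psi(t^2,y)$ solves \eqref{P}. If they are strongly $c$-tame, then $\cC\psi$ is smooth in a full neighbourhood of the origin and $(4s\partial_s^2+2\partial_s-D)\,\cC\psi=0$.
\item[\rm(ii)] Problem \eqref{P} has at most one solution.
\item[\rm(iii)] If \eqref{P} is solvable for the initial values $\iota$ and $\psi$, then $c$ and $\psi$ are $c$-tame.
\end{itemize}
\end{Prop}

\noindent{\bf Proof of (i).} Take the extensions $\tilde c,\tilde\psi$ of Lemma \ref{ext}. For real $s,y$ and $\xi\in\bbC$, let $z(\tau;\xi)$ solve
$$
\ddot z=\tfrac s2\,(\partial\tilde c)(z),\qquad z(0)=y,\qquad\dot z(0)=\xi,
$$
where $\partial=\partial/\partial z$. The function $\Xi(s,y,\xi)=\frac12\bigl(\tilde\psi(z(1;\xi))+\tilde\psi(z(1;-\xi))\bigr)$ is smooth and even in $\xi$.

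For $\xi=0$ the trajectory is real, so $\operatorname{Im}z=O(|\xi|)$. The derivative $\zeta=\partial z/\partial\bar\xi$ has zero initial data and satisfies
$$
\ddot\zeta=\tfrac s2(\partial^2\tilde c)(z)\,\zeta+\tfrac s2(\bar\partial\partial\tilde c)(z)\,\frac{\partial\bar z}{\partial\bar\xi}.
$$
The last term is $O(|\xi|^\infty)$. Hence so are $\zeta$ and $\partial\Xi/\partial\bar\xi$, and the Taylor series of $\Xi$ at $\xi=0$ has the form $\sum_j\Xi_j(s,y)\xi^{2j}$.

For real $e$ put $\Theta(s,y,e)=\Xi(s,y,\sqrt e)$. By (F3), $\Theta$ is smooth on each of the half-spaces $e\ge0$ and $e\le0$. On both sides its Taylor series along $e=0$ is $\sum_j\Xi_je^j$. Therefore $\Theta$ is smooth, and so is $\Theta(s,y,s\,c(y))$.

We claim that this function is $\cC\psi$ for $s=t^2$. The solutions of \eqref{newton} are $z_\pm(\tau)=\gamma(\pm t\tau)$, where
$$
\ddot\gamma=\tfrac12c'(\gamma),\qquad\gamma(0)=y,\qquad\dot\gamma(0)=\sqrt{c(y)} .
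$$
If $c(y)\ge0$, they are real and the claim is clear. If $c(y)<0$, then by Lemma \ref{scale}(b) the functions $\tilde c,\tilde\psi$ are holomorphic on $B(y,\delta\rho(y))$. On this disc $|\partial\tilde c|\le C\rho(y)$, and also $|\dot\gamma(0)|\le\rho(y)$. So $\gamma(v)$ is holomorphic and stays in this disc for $|v|<r$, with $r$ independent of $y$. This proves the claim.

Put $u(t,y)=\cC\psi(t^2,y)$; the initial conditions clearly hold. Let $c(y)\neq0$, and let $v$ be small, real if $c(y)>0$ and imaginary if $c(y)<0$. Then $\gamma(v)$ parametrizes a real neighbourhood of $y$. Since $\dot\gamma^2=c(\gamma)$, in this parameter
$$
D=\partial_v^2,\qquad u(t,\gamma(v))=\tfrac12\bigl(\psi(\gamma(v+t))+\psi(\gamma(v-t))\bigr).
$$
So $u_{tt}=Du$ where $c\ne0$. In the interior of $\{c=0\}$ we have $u=\psi$ and $D=0$, so the equation holds there too. By continuity it holds everywhere.

In the strongly tame case the same argument applies to $-c$, and \eqref{newton} is unchanged by $(s,c)\mapsto(-s,-c)$. For $s=\pm t^2$ we have $4s\partial_s^2+2\partial_s=\pm\partial_t^2$, which gives the last assertion.

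\medskip\noindent{\bf Proof of (ii).} Let $u$ solve \eqref{P}, and let $y$ be small. If $\pm c(y)\ge0$, let $\gamma^\pm$ be the real solution of
$$
\ddot\gamma=\pm\tfrac12c'(\gamma),\qquad\gamma(0)=y,\qquad\dot\gamma(0)=\sqrt{\pm c(y)} .
$$
Then $\dot\gamma^2=\pm c(\gamma)$ for all times, including those after a turning point. Hence $W(t,v)=u(t,\gamma^\pm(v))$ satisfies $W_{tt}=\pm W_{vv}$ on a disc $t^2+v^2<r^2$. Here $r\le1$ and the $C^1$ bound for $W$ do not depend on $y$. For $c(y)\ge0$, d'Alembert's formula gives
\begin{equation}\label{hyp}
u(t,y)=\tfrac12\bigl(\psi(\gamma^+(t))+\psi(\gamma^+(-t))\bigr).
\end{equation}
For $c(y)\le0$, the function $W$ is harmonic and $W_t(0,v)=0$. So $W=\operatorname{Re}h(v+it)$, where $h$ is holomorphic and uniformly bounded on $B(0,r)$, and
\begin{equation}\label{ell}
h(v)=\psi(\gamma^-(v))\ \text{ for real }v,\qquad u(t,y)=\operatorname{Re}h(it).
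\end{equation}
Formulas \eqref{hyp} and \eqref{ell} determine $u$.

\medskip\noindent{\bf Proof of (iii).} Let $c(y)\le0$ and $\rho=\rho(y)$. By \eqref{ell} for the initial value $\iota$, the trajectory $\gamma=\gamma^-$ itself extends to a uniformly bounded holomorphic function on $B(0,r)$. We first improve this bound to
\begin{equation}\label{small}
|\gamma(v)-y|\le C\rho\qquad\text{for }v\in B(0,r/3).
\end{equation}
Let $\lambda$ solve the linear equation $\ddot\lambda=-\frac12(c'(y)+c''(y)\lambda)$ with $\lambda(0)=0$ and $\dot\lambda(0)=\dot\gamma(0)$. It is entire and is $O(\rho)$ on the unit disc. For real $|v|<r$, Gronwall's inequality gives first $\gamma-y=O(\rho)$, and then $\gamma-y-\lambda=O(\rho^2)$. Applying (F1) to $\gamma-y-\lambda$ gives \eqref{small}.

Now we extend $c$ and $\psi$ to discs, in three steps.

1. Let $y=p$ be a simple zero of $c$. Then $\gamma^\pm$ and $h$ are even. Write $\gamma^-(v)=k(v^2)$ and $h(v)=l(v^2)$ with $k,l$ holomorphic. We have $|k'(0)|=|c'(p)|/4=\rho(p)/4$. Both \eqref{hyp} and \eqref{ell} apply at $p$. Comparing them for the initial values $\iota$ and $\psi$ gives $k(-t^2)=\gamma^+(t)$ and $l(-t^2)=\psi(\gamma^+(t))$. Therefore
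$$
\psi(k(s))=l(s),\qquad c(k(s))=-4s\,k'(s)^2
$$
for real $s$ of both signs with $|s|<r^2/9$. By \eqref{small} and (F2), we may compose with $k^{-1}$. This gives uniformly bounded holomorphic extensions of $\psi$ and $c$ to $B(p,\eps_1\rho(p))$, with $\eps_1$ independent of $p$.

2. Let $\rho(y)>0$ and $|c(y)|\le\delta\rho(y)^2$. If $\delta$ is fixed small enough, Lemma \ref{scale}(a),(c) shows that $B(y,\eps_1\rho(y)/2)$ lies in one of the discs of step 1.

3. Let $c(y)<-\delta\rho(y)^2$. Then $|\dot\gamma(0)|\ge\sqrt\delta\,\rho(y)$, so \eqref{small} and (F2) apply to $\gamma$. The functions $h\circ\gamma^{-1}$ and $-\dot\gamma^2\circ\gamma^{-1}$ are uniformly bounded holomorphic extensions of $\psi$ and $c$ to $B(y,\eps_2\rho(y))$, with $\eps_2$ independent of $y$.

All these discs have real centres, so the extensions agree on overlaps. For small $\eps$ the discs cover $\Omega^-_\eps$. \qed

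\subsection{The normal forms}\label{cases}

We treat the cases of Lemma \ref{three} in turn, proving (a) and (b) together.

\subsubsection{Case A: $a(0)\ne0$}

Changing the sign of $F$ if necessary and taking $\int_0^x a^{-1/2}dx$ as the new $x$, we make $a=1$. The first equation of \eqref{sys} says that $f=\phi_y$ and $w=-2\phi_x$ for some function $\phi$. The second becomes $\phi_{xx}=D\phi$. This equation holds if and only if the part of $\phi$ even in $x$, and the $x$-derivative of the odd part, solve \eqref{P}. Their initial values are $\phi(0,y)$ and $\phi_x(0,y)$.

Taking $\int_0^yf(0,y)\,dy$ as the new $y$, we make $f(0,y)=1$. So we may assume $\phi(0,y)=y$. Put $Y(y)=\phi_x(0,y)$. By Proposition \ref{cauchy}, a smooth solution with these data exists if and only if $c$ and $Y$ are $c$-tame. It then equals
$$
\cC\iota(x^2,y)+\int_0^x\cC Y(t^2,y)\,dt=\cC\iota(x^2,y)+x\,\cS Y(x^2,y).
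$$

\subsubsection{Case B: $a(0)=c(0)=0$, $a'(0)\ne0$}

Write $a=xk(x)$. The function
$$
X=4\,\operatorname{sign}k(0)\;x\Bigl(\int_0^1|k(\tau^2x)|^{-1/2}d\tau\Bigr)^2
$$
is a smooth coordinate and satisfies $aX'^2=4X$. So we may assume $a=4x$.

The operator $T=1+2x\partial_x$ is invertible on smooth germs, with $T^{-1}u=\int_0^1u(\tau^2x,y)\,d\tau$. It commutes with $\partial_y$ and $D$. Put $u=-w/4$ and $\phi=T^{-1}u$. The first equation of \eqref{sys} is $u_y=Tf$, that is, $f=\phi_y$. The second is then $2u_x=D\phi$. Applying $T$, we get the equivalent equation
$$
4xu_{xx}+2u_x=Du .
$$
Hence the functions $u(\pm t^2,y)$ solve \eqref{P} for the coefficients $\pm c$, with initial value $u(0,y)$.

Choose $y$ so that $f(0,y)=1$, and subtract $\beta H$ from $F$ so that $w(0,0)=0$. Then $u(0,y)=y$. By Proposition \ref{cauchy}, a smooth solution exists if and only if $c$ is strongly $c$-tame. In that case $u=\cC\iota$ and $\phi=\cS\iota$.

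\subsubsection{Case C: $a$ and $c$ have double zeros}

Let $2\alpha=a''(0)=c''(0)$, and write $a=\alpha x^2k(x)$ with $k(0)=1$. In the coordinate $x\exp\int_0^x(k^{-1/2}-1)\frac{dx}x$ we have $a=\alpha x^2$. Likewise we make $c=\alpha y^2$, and we rescale $y$ so that $f(0,0)=1$. With $\tilde w=w+2\alpha xyf$ and $\theta=xf_x-yf_y$, system \eqref{sys} reads
$$
\tilde w_y=-2\alpha x\theta,\qquad\tilde w_x=2\alpha y\theta .
$$
Thus $x\tilde w_x+y\tilde w_y=0$. So $\tilde w$ is a constant $2\beta$, and $\theta=0$. This gives the formula for $F$.

The equation $\theta=0$ says that $f$ is constant on the orbits of $x\partial_x-y\partial_y$. In a small square $|x|,|y|\le\delta$, every orbit with $\pm x>0$ reaches the side $x=\pm\delta$. Hence $f=f_\pm(xy)$ for $\pm x\ge0$, where $f_\pm(s)=f(\pm\delta,\pm s/\delta)$. Computing $\partial_x^j\partial_y^jf(0,0)$ from both sides gives $f_+^{(j)}(0)=f_-^{(j)}(0)$ for all $j$. Conversely, if $f_+-f_-$ is flat at $0$, the two pieces join to a smooth function with $\theta=0$.

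\subsubsection{Uniqueness of the coordinates}

The order of vanishing of the trace-free part of $G$ separates the three cases. Consider two normalizing coordinate systems with the same direction of $\partial_x$, so that they are related by $\tilde x(x)$ and $\tilde y(y)$.

In case A the normalization of $a$ forces $\tilde x=\pm x$. Then $f(0,y)=1$ forces $\tilde y=\pm y$ with the same sign. In case B we have $x\tilde x'^2=\tilde x$. Hence $\tilde x'(0)=1$, and $\sqrt{|\tilde x|}$ and $\sqrt{|x|}$ have equal derivatives for $x\ne0$. So $\tilde x=x$, and then $\tilde y=y$. In case C the number $\alpha=a''(0)/2$ is invariant, so $x^2\tilde x'^2=\tilde x^2$ and $\tilde x=\lambda x$. Similarly $\tilde y$ is linear in $y$, and $f(0,0)=1$ gives $\tilde y=y/\lambda$.

Finally, the order of vanishing of $c$ is invariant. So the roles of the null directions can be exchanged only if $c(0)\ne0$ in case A, and only if $c'(0)\ne0$ in case B. This completes the proof of Theorem \ref{main}. \qed

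\section{Proof of Theorem \ref{real}}

\subsection{Proof of part (a)}

We deform the complex structure of $\bbC$, by an amount that is flat along $\bbR$, so that an extension of the quadratic differential $dy^2/c$ becomes meromorphic on some $\Omega_\eps$. The required coordinate $\psi$ will be the restriction of a holomorphic coordinate for the new structure.

Let $\tilde c$ be any almost analytic extension of $c$. Then $\tilde c(y+i\eta)=c(y)+i\eta c'(y)+O(\eta^2)$. At each $y$, either $|c|\ge\rho^2/2$ or $|c'|\ge\rho/2$. On $\Omega_\eps$ with $\eps\le1$ we have $\rho>|\eta|/\eps$, and so $|c+i\eta c'|\ge\eta^2/(2\eps)$. Fixing $\eps$ small enough, we get
\begin{equation}\label{lower}
|\tilde c(y+i\eta)|\ge\eta^2\qquad\text{on }\Omega_\eps .
\end{equation}

The components of $\Omega_\eps\cap\{\eta>0\}$ are simply connected. Choose on each a branch $q=\tilde c^{-1/2}$. By \eqref{lower}, each derivative of $q$ and of $1/q$ is bounded by a negative power of $\eta$. Since $\bar\partial\tilde c$ is flat along $\bbR$, all derivatives of $\bar\partial q=-\frac12q^3\,\bar\partial\tilde c$ are $O(\eta^\infty)$, uniformly in $y$. The same is therefore true of
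$$
\nu(y+i\eta)=\frac{2i}{q(y+i\eta)}\int_0^\eta(\bar\partial q)(y+i\eta_1)\,d\eta_1 .
$$
The form $q\,(dz+\nu\,dy)$ is closed, because
$$
d(q\,dz)=2i\,\bar\partial q\;dy\wedge d\eta=-d(q\nu\,dy).
$$

On $\Omega_\eps\cap\{\eta>0\}$ put
$$
\mu=\chi\Bigl(\frac{|y|}\eps\Bigr)\,\chi\Bigl(\frac\eta{\eps\rho(y)}\Bigr)\,\nu .
$$
Extend $\mu$ by zero to the rest of the closed upper half-plane, and by $\mu(\bar z)=\overline{\mu(z)}$ to $\bbC$. The derivatives of the cut-off factors are bounded by negative powers of $\rho$, hence of $\eta$, since $\rho>\eta$ on $\Omega_\eps$. So $\mu$ is smooth on $\bbC$ and flat along $\bbR$.

Near $0$, the form $\vartheta=dz+\mu\,dy$ is the $(1,0)$-form of a smooth complex structure. By the existence of isothermal coordinates \cite{Ch}, there is a smooth local diffeomorphism $\Psi$ of $(\bbC,0)$ with $d\Psi=m\,\vartheta$ and $m(0)=1$. Conjugation pulls $\vartheta$ back to $\bar\vartheta$. So we may replace $\Psi$ by $\frac12\bigl(\Psi(z)+\overline{\Psi(\bar z)}\bigr)$ and assume that it commutes with conjugation. Then $\psi=\Psi|_\bbR$ is a local diffeomorphism of $(\bbR,0)$, and $m=\psi'$ on $\bbR$.

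Define a smooth function $\hat c$ near $0\in\bbC$ by $\hat c\circ\Psi=m^2\tilde c$. On $\bbR$ it is the germ in the statement. On the upper half of $\Omega_{\eps/2}$ we have $\mu=\nu$, so the form $q\vartheta=(q/m)\,d\Psi$ is closed. Thus $q/m$ is a holomorphic function of $\Psi$ there, and so is $(m/q)^2=m^2\tilde c$. By symmetry and continuity, $\hat c$ is holomorphic and bounded on the image under $\Psi$ of the part of $\Omega_{\eps/2}$ near $0$.

It remains to see that this image contains the set $\hat\Omega_{\eps'}$ built from $\hat c$, for some $\eps'>0$. From $\hat c\circ\psi=\psi'^2c$ and $\hat c'\circ\psi=2\psi''c+\psi'c'$ we get $\hat\rho(\psi(y))\le C\rho(y)$. Since $\Psi^{-1}$ is Lipschitz, it maps a point $\psi(y)+i\eta$ of $\hat\Omega_{\eps'}$ into $B(y,C\eps'\rho(y))$. For small $\eps'$ this disc lies in $\Omega_{\eps/2}$ by Lemma \ref{scale}(b). \qed

\subsection{Proof of part (b)}

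Necessity is Lemma \ref{three}. For sufficiency we may interchange $x$ and $y$, reparametrize each of them, and change the sign of $F$. If one of $a(0),a'(0),c(0),c'(0)$ is nonzero, we reduce as in Section \ref{cases} to $a=1$, or to $a=4x$ with $c(0)=0$. By part (a) we may also assume that $c$ is strongly $c$-tame. Theorem \ref{main}(b) then provides the metric, in case A with $Y=0$ or in case B. In the remaining situation we reduce to $a=\alpha x^2$ and $c=\alpha y^2$, and take $g=dxdy$. \qed

\section{Conclusions}

Smooth surfaces of signature $(+,-)$ with a nontrivial quadratic integral have three local normal forms, which together cover all points. The only constraint on the functional parameters in cases A and B is tameness. It is necessary and sufficient. It is empty when $c\ge0$ in case A, it forces analyticity at a simple zero of $c$, and it excludes no diffeomorphism type of $c(y)\,p_y^2$. The method depends on null coordinates, and we make no claim about singular points of smooth geodesically equivalent metrics in dimension three or more.

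\end{document}
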